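\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{construct}[lem]{Construction}
\theoremstyle{definition}
\newtheorem{clm}{Claim}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{acyclicthm}{Acyclic Theorem}
\newtheorem*{planarthm}{Planar Theorem}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\sm{\setminus}
\renewcommand\ge\geqslant
\renewcommand\le\leqslant
\newenvironment{clmproof}{\par\noindent\underline{Proof.}\space}{\hfill$\diamondsuit$\par\medskip}

\title{Equitably Coloring $K_4$-Minor-Free and Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is \emph{equitable} if its class sizes differ by at most $1$. Cranston and Mahmoud proved, for $s\ge 6$, that an $n$-vertex outerplanar graph has an equitable $s$-coloring exactly when each vertex lies in an independent set of size $\floor{n/s}$. We extend this characterization to all $K_4$-minor-free graphs and all $s\ge 5$. The larger class requires a second necessary condition, on pairs of vertices with at least $3$ common neighbors; outerplanar graphs have no such pairs. The bound $s\ge 5$ is sharp. We prove a similar characterization for graphs of treewidth $k$ when $s\ge 4k+2$, and show that it fails when $k<s\le 2k$. Finally, we lower the bound in the planar theorem of Cranston and Mahmoud from $40$ colors to $18$, and we disprove their conjecture that it can be lowered to $5$: at least $9$ are needed.
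\end{abstract}

\section{Introduction}

Throughout, $G$ is a graph with $n$ vertices, and $[k]:=\{1,\ldots,k\}$. Given $s$, let $n_j:=\floor{(n+j-1)/s}$ for each $j\in[s]$. A proper $s$-coloring of $G$ is \emph{equitable} if its classes have sizes $n_1,\ldots,n_s$. Hajnal and Szemer\'edi~\cite{HS} proved that such a coloring exists whenever $s>\Delta(G)$. For sparse graphs fewer colors suffice; see the survey of Kierstead, Kostochka, and Xiang~\cite{KKX}. For instance, de Joannis de Verclos and Sereni~\cite{JS} showed that $s\ge(\Delta+3)/2$ is enough when $G$ has no $K_4$-minor. Kostochka, Nakprasit, and Pemmaraju~\cite{KNP} showed that $s\ge 16d$ is enough when $G$ is $d$-degenerate and $\Delta\le n/15$.

Here we seek conditions that are necessary as well as sufficient, so we assume nothing about $\Delta$. Write $\alpha_v(G)$ for the maximum size of an independent set containing the vertex $v$. The first result of this type is due to Chen and Lih~\cite{CL} and to Miyata, Tokunaga, and Kaneko. We use the version for forests given by Chang~\cite{chang}.

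\begin{thmA}[Tree Theorem~\cite{chang,CL}]
For $s\ge 3$, a forest $F$ has an equitable $s$-coloring if and only if $\alpha_v(F)\ge\floor{|F|/s}$ for every vertex $v$.
\end{thmA}

In response to a question in~\cite{KKX}, Cranston and Mahmoud proved the following.

\begin{thmA}[\cite{CM}]
\label{CM-thm}
For $s\ge 6$, an outerplanar graph $G$ has an equitable $s$-coloring if and only if $\alpha_v(G)\ge\floor{n/s}$ for every vertex $v$.
\end{thmA}

They showed that this fails for $s=3$, and conjectured that it holds for $s\in\{4,5\}$. Forests are the graphs of treewidth at most $1$, and outerplanar graphs have treewidth at most $2$. So it is natural to ask about all graphs of treewidth at most $2$, which are exactly the $K_4$-minor-free graphs. (For each fixed treewidth, Bodlaender and Fomin~\cite{BF} decide equitable colorability in polynomial time.) Now the condition on $\alpha_v$ is insufficient. Following an example in~\cite{CM}, fix $m\ge2$, join $K_2$ to $(s-1)m-1$ independent vertices, and add $m-1$ isolated vertices. Each vertex of the $K_2$ needs every isolated vertex for its own class.

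Call a set of vertices \emph{placeable} if it is covered by disjoint independent sets whose sizes form a sublist of $n_1,\ldots,n_s$. If $G$ has an equitable $s$-coloring, then every set is placeable. A single vertex $v$ is placeable exactly when $\alpha_v(G)\ge\floor{n/s}$. Our main result says that vertices and pairs that are not placeable are the only obstructions.

\begin{mainthm}
Let $G$ be $K_4$-minor-free, and let $s\ge 5$. Then $G$ has an equitable $s$-coloring if and only if
\begin{itemize}
\item[(i)] $\alpha_v(G)\ge\floor{n/s}$ for every vertex $v$, and
\item[(ii)] every pair of vertices with at least $3$ common neighbors is placeable.
\end{itemize}
For each $s\in\{3,4\}$ this equivalence fails.
\end{mainthm}

Outerplanar graphs contain no $K_{2,3}$, so for them (ii) is vacuous. Thus the Main Theorem implies Theorem~\ref{CM-thm}, together with its conjectured extension to $s=5$. Our counterexamples are not outerplanar, and we do not treat outerplanar graphs when $s=4$.

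With more colors we can handle many more graphs. A proper coloring is \emph{acyclic} if every two of its classes induce a forest.

\begin{acyclicthm}
If $G$ has an acyclic $r$-coloring and $s\ge 4r-2$, then the following are equivalent: (a) $G$ has an equitable $s$-coloring; (b) every set of at most $r$ vertices is placeable; (c) the set of vertices with degree greater than $n/2$ is placeable.
\end{acyclicthm}

A graph of treewidth $k$ lies in a $(k+1)$-colorable chordal graph, and every proper coloring of a chordal graph is acyclic. So for treewidth $k$ the Acyclic Theorem applies when $s\ge 4k+2$. The earlier characterization for these graphs, from the theorem on $k$-degenerate graphs in~\cite{CM}, needs $s\ge(2k+5)3^{k-1}$. Construction~\ref{sharp-con} shows that our bound cannot be lowered to $2k$, so it is within a factor of $2$ of optimal. We expect the construction to give the right value.

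\begin{conj}
Let $G$ have treewidth at most $k$, and let $s\ge 2k+1$. If every set of at most $k$ vertices is placeable, then $G$ has an equitable $s$-coloring.
\end{conj}

The Tree Theorem proves the case $k=1$, and the Main Theorem proves the case $k=2$. We have not been able to prove it for any $k\ge 3$.

For planar graphs, Cranston and Mahmoud~\cite{CM} proved the positive part of the next theorem with $40$ in place of $18$; this is the source of our condition on pairs. They conjectured that $40$ can be replaced by $5$.

\begin{planarthm}
Let $G$ be planar, let $w_1,w_2$ be two vertices of largest degrees, and let $s\ge 18$. If $\{w_1,w_2\}$ is covered by disjoint independent sets of sizes $n_1$ and $n_2$, then $G$ has an equitable $s$-coloring. For each $s\in\{5,6,7,8\}$ this implication fails.
\end{planarthm}

So the best bound lies between $9$ and $18$, and we do not know its exact value. If we only want to limit the size of the largest class, then the answer is known: Kawarabayashi, Yoneda, and Yoneda~\cite{KYY} recently proved the sharp bound $\ceil{(n-2)/(s-2)}$ for planar graphs, when $s\ge4$ and $n\ge 3$.

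Section~\ref{acyclic-sec} develops some tools for forests and uses them to prove the Acyclic Theorem and the Planar Theorem. Section~\ref{sp-sec} gives the counterexamples for $s\in\{3,4\}$, outlines the proof of the Main Theorem, and handles one special case. The hardest case is in Section~\ref{exchange-sec}, and Section~\ref{main-sec} completes the proof.

\section{Acyclic Colorings and Planar Graphs}
\label{acyclic-sec}

Our positive results are trivial when $n\le s$, so we always assume $n\ge s$. Let $M:=n_s=\ceil{n/s}$. For all $j\in[s]$ we have
\begin{equation}
\label{sizes}
M-1\le n_j\le M,\qquad n_1+\cdots+n_j\le jn/s,\qquad \ceil{2n/s}\ge n_1+M.
\end{equation}
If we delete disjoint independent sets whose sizes form a sublist of $n_1,\ldots,n_s$, then the unused terms are the class sizes for an equitable coloring of the remaining graph. So it suffices to find that coloring. A class of an acyclic coloring is \emph{small} if it is nonempty and has fewer than $M$ vertices; hence a small class has size at most $n_1$.

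\begin{prop}
\label{forest-prop}
Let $F$ be a forest with bipartition $(J,W)$, where $J\ne\emptyset$.
\begin{itemize}
\item[(a)] Two vertices of $J$ have at most one common neighbor. At most $|J|-1$ vertices of $W$ have degree at least $2$.
\item[(b)] If $y\in J$ has degree at least $p$, then each $S\subseteq J-y$ with $|S|\le p$ extends to an independent set of size $p$ by adding neighbors of $y$.
\item[(c)] For distinct $v,v'\in J$, there are disjoint independent sets $A\ni v$ and $A'\ni v'$ with $|A|+|A'|\ge|F|-1$.
\end{itemize}
\end{prop}
\begin{proof}
Part (a) holds because $F$ has no $4$-cycle and each nonempty subgraph has fewer edges than vertices. For (b), each vertex of $S$ is adjacent to at most one neighbor of $y$. For (c), delete a vertex of $W$ on the $v,v'$-path, if there is such a path, and swap the two sides of the bipartition in the component of $v'$.
\end{proof}

The vertices added in (b) avoid every independent set containing $y$. We use this often.

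Like Esperet, Lemoine, and Maffray~\cite{ELM}, we use up the classes of an acyclic coloring one at a time. This is easiest when no class is small. The use of low-degree vertices in the next proof follows Chang~\cite{chang}.

\begin{lem}
\label{big-lem}
If $G$ has an acyclic coloring with $r$ classes, each of size at least $M$, and $s\ge 2r-1$, then $G$ has an equitable $s$-coloring.
\end{lem}
\begin{proof}
We use induction on $s$; the case $r=1$ is trivial. If $s\ge 2r$, then by~\eqref{sizes} the largest class has at least $n_1+M$ vertices. We delete $n_1$ of them and apply induction.

So assume $s=2r-1\ge3$. Let $J$ be a smallest class and $W$ a largest other class. Since $|J|<2n/s$, we have $|J|\le n_1+M$. Also
\[
|J|+|W|\ge |J|+\frac{n-|J|}{r-1}\ge M+\frac{2(n-M)}{s-1}.
\]
Applying~\eqref{sizes} to the list $n_1,\ldots,n_{s-1}$ gives $|J|+|W|\ge M+n_1+n_{s-1}$. Let $a:=|J|-M$, let $b:=n_1-a$, and let $c:=|W|-b$. Thus $a,b\ge0$ and $c\ge n_{s-1}$.

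We claim that some independent set has $a$ vertices in $J$ and $b$ in $W$. The forest $G[J\cup W]$ has fewer than $N:=M+c+n_1$ edges. If the claim fails, then in this forest the $a$ vertices of least degree in $J$ have more than $c$ neighbors, so $aN/(M+a)>c$. Hence $a>cM/(M+n_1)\ge c/2$. In the same way $bN/(c+b)>M$, so $b>cM/(c+n_1)\ge M/2$. Now $a+b>n_1$, a contradiction.

Delete this independent set, and also the other $M$ vertices of $J$. The unused sizes are $n_2,\ldots,n_{s-1}$, and $r-1$ classes remain, each of size at least $n_{s-1}$. So induction applies.
\end{proof}

The next two lemmas show how to use up a small class with two colors.

\begin{lem}
\label{split-lem}
Let $F$ be a forest with bipartition $(J,W)$, let $y\in J$, and let $|J|\le p\le M$, with $M\ge2$. Suppose each vertex of $J-y$ has degree at most $M$. If $I$ maximizes $|I\cap J|$ among the independent sets of size $p$ that contain $y$, then $J\sm I$ has at most $M-2$ neighbors in $W\sm I$.
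\end{lem}
\begin{proof}
Let $S:=J\sm I$; we may assume $S\ne\emptyset$. By our choice of $I$, an independent set that contains $y$ and more than $|I\cap J|$ vertices of $J$ has size less than $p$. Let $Q$ be the set of vertices in $W$ with no neighbor in $I\cap J$, and let $d_Q(t):=|N(t)\cap Q|$. For each $t\in S$, the independent set $(I\cap J)\cup\{t\}\cup(Q\sm N(t))$ has size $p+1+|Q\sm I|-d_Q(t)$. Hence
\begin{equation}
\label{split-eq}
|Q\sm I|\le d_Q(t)-2.
\end{equation}
If $S=\{t\}$, then by~\eqref{split-eq} at least $2$ neighbors of $t$ lie in $I$, and we are done.

Suppose $|S|\ge 2$. Root each component of $F$, and choose $t\in S$ of greatest depth. At most one neighbor of $t$ has another neighbor in $S$. So at least $d_Q(t)-1$ vertices of $W$ have no neighbor in $J-t$, which implies $(|J|-1)+(d_Q(t)-1)\le p-1$. By~\eqref{split-eq}, we get $|Q\sm I|\le p-|J|-1$. Each neighbor of $S$ outside $Q$ has degree at least $2$, so there are at most $|J|-1$ of these. In total, $S$ has at most $p-2$ neighbors in $W\sm I$.
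\end{proof}

\begin{lem}
\label{cover-lem}
Let $s\ge3$, and let $J,W$ be classes of an acyclic coloring of $G$, with $J$ small and $|J|+|W|\ge n_1+n_2+n_3$. Suppose the number of vertices in $J$ with more than $M$ neighbors in $W$ is not exactly $1$. Then $J$ is covered by disjoint independent subsets of $J\cup W$ of sizes $n_1$ and $n_2$.
\end{lem}
\begin{proof}
First suppose $y$ and $y'$ are two such vertices. One set consists of $y$ and $n_1-1$ vertices of $(N(y')\cap W)\sm N(y)$. The other extends $J-y$, by Proposition~\ref{forest-prop}(b).

Now suppose there is no such vertex, and fix $y\in J$. In the forest $G[J\cup W]$, vertex $y$ has at least $n_1+n_2+n_3-M-1\ge 2n_1-2$ nonneighbors, so it lies in an independent set of size $n_1$. Choose such a set $I$ as in Lemma~\ref{split-lem}. From $(J\cup W)\sm I$, discard the at most $M-2$ neighbors of $J\sm I$. What remains is independent, contains $J\sm I$, and has size at least $n_2$. So it contains the second set.
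\end{proof}

\begin{proof}[Proof of the Acyclic Theorem]
Clearly (a) implies (b) and (c). Assume (b) or (c), and fix an acyclic $r$-coloring. Call a class \emph{marked} if it has a vertex of degree greater than $n/2$. Form $X$ by taking one such vertex from each marked class, and let $h:=|X|$. Now $X$ is placeable. Choose sets witnessing this with minimum total size. Each set meets $X$, so there are at most $h$ sets.

We claim their total size is at most $n_1+\cdots+n_h$. This is clear if every term equal to $n_1$ is used. Otherwise, by minimality, each set of size $n_1+1$ lies inside $X$. So each set $I$ satisfies $|I|\le n_1|I\cap X|$, and the claim follows.

Delete these sets. We continue deleting independent sets, always of the smallest unused size. Suppose $j$ further sets have been deleted, $D$ vertices have been deleted in all, and $m$ is the smallest unused size. The $i$th further set has size at most $n_{h+i}$. So by~\eqref{sizes},
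\begin{equation}
\label{budget}
D+im\le n_1+\cdots+n_{h+j+i}\le n/2\qquad\text{whenever } h+j+i\le 2r-1.
\end{equation}

Let $G'$ be the current graph, with $r'$ nonempty classes and $s'$ unused sizes, the largest being $M'$. While $G'$ has a small class $J$ (now meaning $0<|J|<M'$), we delete all of $J$, using one independent set if $J$ is marked and two otherwise. At most $r-r'$ classes have been treated so far, and at most $r-h$ of them are unmarked. Thus
\[
h+j\le 2r-r'\qquad\text{and}\qquad s'\ge s-h-j\ge 3r'-2.
\]
In particular, once no class is small, Lemma~\ref{big-lem} finishes the coloring. It remains to show that each step is possible. If $G'$ has a small class $J$, then $r'\ge2$.

Suppose $J$ is marked, and let $x\in X$ come from its original class. By~\eqref{budget}, vertex $x$ has more than $(r'-1)m$ neighbors in $G'$, so more than $m$ in a single class. By Proposition~\ref{forest-prop}(b), we can extend $J$ to an independent set of size $m$ in $G'$.

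Suppose instead that $J$ is unmarked; now $h+j\le 2r-r'-1$. Let $W$ be a largest other class of $G'$, so $|J|+|W|\ge|G'|/(r'-1)\ge 3|G'|/s'$. If no vertex of $J$ has more than $M'$ neighbors in $W$, then we apply Lemma~\ref{cover-lem} to $G'$. Otherwise let $y$ be such a vertex. Since $d_G(y)\le n/2$, by~\eqref{budget} vertex $y$ has at least $r'm-1$ nonneighbors in $G'$. So it lies in an independent set $I$ of size $m$ in $G'$. We use neighbors of $y$ in $W$ to extend $J\sm I$ to an independent set of the next unused size.
\end{proof}

\begin{proof}[Proof of the Planar Theorem for $s\ge18$]
Borodin~\cite{borodin} proved that every planar graph has an acyclic $5$-coloring, so it suffices to verify (c) in the Acyclic Theorem. List the vertices as $w_1,w_2,\ldots$ by nonincreasing degree. A set of $k\ge3$ vertices induces at most $3k-6$ edges, and at most $2n-4$ edges leave it. So its degree sum is at most $2n+6k-16$. Since $n\ge18$, this gives
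\[
d(w_3)\le (2n+2)/3,\qquad d(w_4)\le n/2+2,\qquad d(w_7)\le n/2.
\]
Hence we need only show that $\{w_1,\ldots,w_6\}$ is placeable. Delete the two given sets. For $j=3,4,5,6$ in turn, if $w_j$ remains, we delete an independent set that contains $w_j$ and has the smallest unused size. At that time at most $(j-1)n/s$ vertices are gone. So the number of remaining nonneighbors of $w_j$ is at least $n/3-2n/s-2$ when $j=3$, and at least $n/2-5n/s-3$ when $j\ge4$. Both are at least $4n_1-3$. By the Four Color Theorem, $n_1$ of these nonneighbors are independent, so the desired set exists.
\end{proof}

The second statement of the Planar Theorem comes from the following construction.

\begin{construct}
For each $s\in\{5,6,7,8\}$ and each even $m\ge18$, some planar graph on $sm$ vertices satisfies the covering hypothesis of the Planar Theorem but has no equitable $s$-coloring.
\end{construct}
\begin{proof}
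Start with a triangle $abc$, and let $z:=(s-4)m/2+2$. Add $z$ vertices adjacent only to $a$ and $b$, and $z+1$ vertices adjacent only to $a$ and $c$. For each $i\in[m-2]$, add a copy of $K_4$ on $\{p_i,q_i,r_i,t_i\}$, and join both $p_i$ and $q_i$ to both $b$ and $c$. Join $r_i$ to $b$ when $i$ is odd, and to $c$ when $i$ is even. The graph has $sm$ vertices. To draw it in the plane, put $p_1,q_1,p_2,q_2,\ldots$ in this order between $b$ and $c$, put $r_i$ in the triangle $bp_iq_i$ or $cp_iq_i$, and put $t_i$ in the triangle $p_iq_ir_i$.

We have $d(a)=(s-4)m+7$ and $d(c)>d(b)=(s+1)m/2-1$. Since $(9-s)m>16$, the two vertices of largest degree are $b$ and $c$. For $b$, take $m/2$ nonneighbors of degree $2$ and half of the vertices $t_i$. Do the same for $c$, using the other half. This puts $b$ and $c$ in disjoint independent sets of size $m$. But the nonneighbors of $a$ are covered by $m-2$ cliques, so no independent set of size $m$ contains $a$.
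\end{proof}

\section{\texorpdfstring{$K_4$}{K4}-Minor-Free Graphs}
\label{sp-sec}

We first show that the Main Theorem fails when $s\in\{3,4\}$. This is the case $k=2$ of the next construction. (Graphs built from pendant cliques also appear in work on equitable coloring of block graphs; see~\cite{DFM,lauri}.)

\begin{construct}
\label{sharp-con}
If $k+1\le s\le 2k$, then there are arbitrarily large graphs of treewidth $k$ that have no equitable $s$-coloring, although every set of fewer than $s$ vertices is placeable.
\end{construct}
\begin{proof}
Let $m$ be large. Join a $k$-clique $K$ to an independent set $Z$ of size $(s-k)m-(k+1)$. Take a disjoint $(k+1)$-clique $C$, and join each $v\in C$ to two new $k$-cliques; let $D_v$ consist of $v$ and these two cliques. Finally, add $k(m-2k-3)$ isolated vertices. The resulting graph $G$ has treewidth $k$ and order $sm$.

Suppose $G$ has an equitable $s$-coloring. The $k$ classes that meet $K$ avoid $Z$, so they cover all but exactly $k+1$ vertices of $G-Z$. They miss at least one vertex of each $D_v$, and at least two if they cover $v$. So they miss all of $C$. Now $C$ is colored with the other $s-k\le k$ colors, which is impossible.

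Let $T$ be a set of fewer than $s$ vertices. Suppose $K\subseteq T$. The graph $G-Z-C$ splits into $k$ independent sets of size $m$. At most $s-k-1$ vertices of $T$ remain, and we put each in its own set, filled to size $m$ from $Z$. Suppose instead $K\not\subseteq T$. Put each vertex of $T$ in its own set. Fill the at most $k-1$ sets that meet $K$ with isolated vertices, and fill the others with isolated vertices and vertices of $Z$. In each case we have enough vertices when $m$ is large.
\end{proof}

\subsection{Proof Overview}

For the rest of the paper, $s\ge5$ and $G$ is a $K_4$-minor-free graph satisfying (i) and (ii) of the Main Theorem. We must find an equitable $s$-coloring. We assume $n>s$, so $M\ge2$.

We use (ii) in the following form. \emph{If $x$ and $y$ have at least $3$ common neighbors, then either they lie together in an independent set of size $n_1$ or $n_2$, or they lie separately in disjoint independent sets of sizes $n_1$ and $n_2$, in some order.} To see this, discard vertices other than $x$ and $y$ from the given sets; if $n_2=1$, simply use $\{x\}$ and $\{y\}$.

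Since $G$ has treewidth at most $2$, it is a spanning subgraph of a $2$-tree $H$. So $H$ is chordal and has chromatic number $3$. Fix a proper coloring of $H$ with classes $V_1,V_2,V_3$, where $V_1$ is largest. This coloring is acyclic. Adjacency and independence refer to $G$ unless we mention $H$. We need one standard fact about chordal graphs.

\begin{prop}
\label{chordal-prop}
If $C$ is a component of $H-N_H[y]$, then the vertices outside $C$ with an $H$-neighbor in $C$ form a clique of $H$ inside $N_H(y)$. In particular, two vertices that are nonadjacent in $H$ have at most one common neighbor in $V_1$.
\end{prop}
\begin{proof}
If two of these vertices were nonadjacent, then $y$ and a shortest path between them through $C$ would form a chordless cycle of length at least $4$.
\end{proof}

If no class is small, then we are done by Lemma~\ref{big-lem}. So suppose $V_3$ is small. We try to cover $V_3$ with two color classes and apply the Tree Theorem to the forest that remains. A vertex is \emph{heavy} if it has more than $M$ neighbors in $V_1$, and we argue by the number of heavy vertices in each small class.

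The main difficulty is that our two color classes may use up the nonneighbors of some $x\in V_2$. When $V_3$ has exactly one heavy vertex (Section~\ref{exchange-sec}), we stop building the second class just as this is about to happen, and give $x$ a class of its own. An exchange argument shows that what is left of $V_2$ and $V_3$ has few neighbors, so Hall's Theorem finishes the coloring. When $V_2$ and $V_3$ are both small and each has two heavy vertices (Section~\ref{main-sec}), we use Hall's Theorem directly. First we dispose of a case that arises only when $s=5$.

\subsection{Two Large Classes}

\begin{lem}
\label{large-lem}
If $s=5$, class $V_3$ is small, and $|V_1|,|V_2|>n_4+n_5$, then $G$ has an equitable $5$-coloring.
\end{lem}
\begin{proof}
We delete independent sets of sizes $n_1$ and $n_2$ so as to leave a forest in which each vertex lies in an independent set of size $n_3$. The Tree Theorem then applies.

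First suppose some $y\in V_3$ has more than $M$ neighbors in $H$ that lie in $V_j$, where $j\in[2]$. If $y$ has at least $n_1-1$ nonneighbors in $V_{3-j}$, then use them to extend $\{y\}$ to size $n_1$, and use $H$-neighbors of $y$ in $V_j$ to extend $V_3-y$ to size $n_2$. Each of $V_1,V_2$ keeps at least $M$ vertices, and we are done. Otherwise, $y$ has more than $M$ neighbors in $G$ that lie in $V_{3-j}$. Repeating the argument with $3-j$ in place of $j$, we may assume the same of $V_j$. Let $I$ be an independent set of size $n_1$ containing $y$, and let $\ell:=|V_3\sm I|$. Extend $V_3\sm I$ to size $n_2$ with neighbors of $y$ in the larger of $V_1\sm I$ and $V_2\sm I$. The number of vertices left in that class is at least
\[
(n-n_1-\ell)/2-(n_2-\ell)\ge (n_3+n_4+n_5-n_2)/2\ge n_3.
\]
The other class keeps at least $M$ vertices, so again we are done.

Now suppose each vertex of $V_3$ has at most $M$ neighbors in $H$ in each of $V_1,V_2$. Each $y\in V_3$ lies in an independent set of size $n_1$ in the forest $H[V_2\cup V_3]$. By Lemma~\ref{split-lem}, there is such a set $I$ for which $V_3\sm I$ has at most $M-2$ neighbors in $H$ that lie in $V_2\sm I$. Choose $x\in V_2$ with the most neighbors in $V_1$. Since $n_2\ge M-1$, we can choose $I'\subseteq V_2\sm I$ of size $n_2$ that contains these neighbors, and also contains $x$ if $x\notin I$. Now $L:=(V_2\cup V_3)\sm(I\cup I')$ is independent in $H$. Since $H$ is chordal, $L\cup V_1$ induces a forest. Each vertex of $L\cap V_3$ has at most $M$ neighbors in $V_1$. By our choice of $x$ and Proposition~\ref{forest-prop}(a), each vertex of $L\cap V_2$ has at most $(|V_1|+1)/2$. So each vertex of $L$ has at least $n_4$ nonneighbors in $V_1$, which suffices.
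\end{proof}

\section{The Exchange Lemma}
\label{exchange-sec}

In the next lemma we do not assume $|V_2|\ge|V_3|$.

\begin{lem}[Exchange Lemma]
\label{exchange-lem}
If $V_3$ is small and has exactly one heavy vertex, and $|V_2|\le n_4+\cdots+n_s$, then $G$ has an equitable $s$-coloring.
\end{lem}
\begin{proof}
Let $y$ be the heavy vertex of $V_3$. An independent set $I$ is \emph{admissible} if $y\in I$, and $|I|\in\{n_1,n_2\}$, and $\alpha_v(G-I)\ge n_1+n_2-|I|$ for all $v\in V_2\sm I$.

\begin{clm}
An admissible set exists.
\end{clm}
\begin{clmproof}
By (i), some independent set $I$ of size $n_1$ contains $y$. If $I$ is not admissible, then $\alpha_x(G-I)<n_2$ for some $x\in V_2\sm I$. Vertex $y$ has at least $M+1$ neighbors in $V_1$, all outside $I$, so $x$ is adjacent to at least $3$ of them. Apply (ii) to $x$ and $y$, and let $I'$ be the set containing $y$. If $I'$ is not admissible, then $\alpha_{x'}(G-I')<n_1+n_2-|I'|$ for some $x'\in V_2\sm I'$; by our choice of $I'$, we have $x'\ne x$.

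Consider the forest induced by $((V_1\cup V_2)\sm(I\cup I'))\cup\{x,x'\}$. Its order is at least $n-|V_3|-n_1-|I'|$. Take $A\ni x$ and $A'\ni x'$ as in Proposition~\ref{forest-prop}(c). Since $A$ avoids $I$ and $A'$ avoids $I'$,
\[
n-|V_3|-n_1-|I'|-1\le|A|+|A'|\le (n_2-1)+(n_1+n_2-|I'|-1).
\]
Thus $n<2n_1+2n_2+|V_3|$, which is false because $s\ge5$ and $|V_3|<M$.
\end{clmproof}

Choose an admissible set $I$ by the following rules, in order of priority.
\begin{itemize}
\item[(R1)] Minimize $|I\cap V_2\cap N_H(y)|$.
\item[(R2)] Minimize $|I\cap V_2|$.
\item[(R3)] If $I\cap V_2=\emptyset$, maximize $|I\cap V_3|$; otherwise, maximize $|I\cap V_1|$.
\end{itemize}
Let $p:=|I|$ and $q:=n_1+n_2-p$.

We now grow an independent set $R$, starting from $V_3\sm I$, which has fewer than $n_3$ vertices. By Proposition~\ref{forest-prop}(b), we can add neighbors of $y$ in $V_1$, one at a time, until $|R|=n_3$. Throughout, $F:=G-I-R$ is a forest. We stop early if $|R|<n_3$ and $\alpha_x(F)\le q$ for some $x\in V_2\sm I$.

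Suppose we do not stop early. Each step lowers $\alpha_v(F)$ by at most $1$, so at the end $\alpha_v(F)\ge q$ for all $v\in V_2\sm I$. Also $|F|=q+n_4+\cdots+n_s$, so $F$ has at least $q$ vertices of $V_1$. As $\floor{|F|/(s-2)}=q$, the Tree Theorem finishes the coloring.

So assume we stop early, and fix $R$, $F$, and $x$ at that time. If $\alpha_x(F)=q$, then let $X$ be an independent set of size $q$ in $F$ that contains $x$. If $\alpha_x(F)<q$, then we have added nothing to $R$, and we choose such a set $X$ in $G-I$; this is possible since $I$ is admissible. In both cases $X\cap V_1\subseteq V(F)$.

\begin{clm}
\label{adm-clm}
Every independent set $I'$ of size $p$ that contains $y$ and avoids $X$ is admissible. Hence no such set is better than $I$ under (R1)--(R3).
\end{clm}
\begin{clmproof}
The set $X$ shows that $\alpha_x(G-I')\ge q$. For any other $v\in V_2\sm I'$, apply Proposition~\ref{forest-prop}(c) to the forest induced by $V(F)\cup\{v\}$, getting $A\ni x$ and $A'\ni v$. Since $A\subseteq V(F)$, we have $|A|\le q$. Since $|R|<n_3$, we have $|F|\ge q+n_4+n_5+1$. So $|A'\sm I'|\ge n_4+n_5-p\ge q$.
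\end{clmproof}

Let $W:=(V_1\cap V(F))\sm X$. For $j\in\{2,3\}$, let $S_j:=V_j\sm(I\cup X)$ and $B_j:=N(S_j)\cap W$. The sets $I$, $X$, $R\sm X$, $S_2$, and $W$ partition $V(G)$, and the neighbors of $R\sm X$ in $W$ are exactly $B_3$. Since $V_2\sm I$ is an independent set in $F$ containing $x$, we have $|S_2|<|V_2\sm I|\le q$.

Our goal is to extend $R\sm X$ to size $n_3$ from $W\sm B_3$, and $S_2$ to size $n_4$ from $W\sm B_2$, using disjoint sets of vertices. The rest of $W$ then forms the classes of sizes $n_5,\ldots,n_s$. We have $|W|\ge(n_3-|R\sm X|)+(n_4-|S_2|)+M$. So by Hall's Theorem it suffices to prove
\begin{align}
|B_2|+|R\sm X|&\le n_3+M,\label{hall1}\\
|B_3|+|S_2|&\le n_4+M,\label{hall2}\\
|B_2\cap B_3|&\le M.\label{hall3}
\end{align}

We start with~\eqref{hall1}. The set $\{x\}\cup(W\sm N(x))\cup(X\cap V_1)$ is independent in $F$, so it has size at most $q=|X|$. Thus $|W\sm N(x)|<|X\cap V_2|+|X\cap V_3|$. By Proposition~\ref{forest-prop}(a), also $|B_2\cap N(x)|\le|S_2|$. Adding gives $|B_2|<|V_2\sm I|+|X\cap V_3|\le q+|X\cap R|$, which implies~\eqref{hall1}.

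If $I\cap V_2=\emptyset$, then by (R3) and Claim~\ref{adm-clm} we can apply Lemma~\ref{split-lem} to $I$ in the forest with sides $V_3\sm X$ and $W\cup(I\cap V_1)$. This gives $|B_3|\le M-2$, which implies~\eqref{hall2} and~\eqref{hall3}. So assume $I\cap V_2\ne\emptyset$.

\begin{clm}
\label{two-clm}
Each $w\in W\sm N_H(y)$ has at least $2$ neighbors in $I$.
\end{clm}
\begin{clmproof}
Otherwise, add $w$ to $I$ and remove its neighbor in $I$; if it has none, remove any vertex of $I\cap V_2$. The new set is better than $I$, contradicting Claim~\ref{adm-clm}.
\end{clmproof}

For (the vertex set of) a component $C$ of $H-N_H[y]$, let $B_C:=N(S_3\cap C)\cap W$. These components cover $S_3$, so $B_3=\bigcup_C B_C$. We would like to charge $B_C$ to $I\cap C$. Call $C$ \emph{overfull} if $|B_C|>|I\cap C|$.

\begin{clm}
\label{over-clm}
If $C$ is overfull, then $|B_C|=|I\cap C|+1$, and $B_C\not\subseteq B_2$, and $|S_2\cap C|<|W\cap C|$. Furthermore, every neighbor of $W\cap C$ in $F$ lies in $C$.
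\end{clm}
\begin{clmproof}
Let $i:=|I\cap C|$. By Proposition~\ref{chordal-prop}, the $H$-neighbors of $C$ outside $C$ are at most one vertex $z\in V_1$ and at most one vertex $u\in V_2$, both in $N_H(y)$. So $B_C\subseteq(W\cap C)\cup\{z\}$. As $C$ is overfull, $|W\cap C|\ge i$ and $S_3\cap C\ne\emptyset$.

We first show that $u$ exists and lies in $I$. Suppose not. If $I\cap C\not\subseteq V_1$, then replacing $(I\cap C)\sm V_1$ by equally many vertices of $W\cap C$ gives an independent set better than $I$. So $I\cap C\subseteq V_1$. Now no vertex of $W\cap C$ has a neighbor in $I$, so $W\cap C=\emptyset$ by Claim~\ref{two-clm}. Hence $i=0$ and $B_C=\{z\}$; in particular, $z\notin I$. Thus a vertex of $S_3\cap C$ has no neighbor in $I$, and swapping it for a vertex of $I\cap V_2$ gives a better set. This contradiction shows that $u\in I$.

If $(V_1\cap C)\sm X$ had $i+1$ vertices, then we could use them to replace $(I\cap C)\cup\{u\}$, improving (R1). So $|(V_1\cap C)\sm X|\le i$. It follows that
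\[
|W\cap C|=i,\qquad B_C=(W\cap C)\cup\{z\},\qquad I\cap C\subseteq V_2\cup V_3.
\]
In particular $z\notin I$, so the same replacement shows that $|(V_j\cap C)\sm X|\le i$ for $j\in\{2,3\}$. These two sets contain $I\cap C$ and a vertex of $S_3$, so $|S_2\cap C|\le 2i-i-1<|W\cap C|$. The last statement of the claim holds because $u\in I$.

Finally, suppose $B_C\subseteq B_2$. Consider the forest between $W\cap C$ and $((V_2\cap C)\sm X)\cup\{u\}$, and the forest between $(W\cap C)\cup\{z\}$ and $(V_3\cap C)\sm X$. Each has at most $2i+1$ vertices, so together they have at most $4i$ edges. But in these forests each vertex of $W\cap C$ has a neighbor in $S_2$, a neighbor in $S_3$, and, by Claim~\ref{two-clm}, two neighbors in $I$. Also $z$ has a neighbor in $S_3\cap C$. This gives at least $4i+1$ edges, a contradiction.
\end{clmproof}

By Claim~\ref{over-clm}, every component $C$ satisfies $|B_C\cap B_2|\le|I\cap C|$. Summing gives $|B_2\cap B_3|\le p$, which proves~\eqref{hall3}. Let $e$ be the number of overfull components, so $|B_3|\le p+e$. Start with $S_2\cup\{x\}$ and, for each overfull $C$ not containing $x$, replace $S_2\cap C$ by $W\cap C$. By Claim~\ref{over-clm}, we get an independent set in $F$ that contains $x$ and has size at least $|S_2|+e$. So $|S_2|+e\le q$. Hence $|B_3|+|S_2|\le p+q$, which proves~\eqref{hall2}.
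\end{proof}

\section{Proving the Main Theorem}
\label{main-sec}

\subsection{Two Heavy Vertices in Each Small Class}

\begin{lem}
\label{two-lem}
If $V_2$ and $V_3$ are both small and each has at least $2$ heavy vertices, then $G$ has an equitable $s$-coloring.
\end{lem}
\begin{proof}
Let $N_v:=N(v)\cap V_1$ and $L:=n_3+n_4$. We have
\[
L\le 2M,\qquad n_1+n_2\ge 2M-2,\qquad n\ge n_1+n_2+L+M.
\]
Given heavy vertices $v\in V_2$ and $w\in V_3$, we try to extend $\{v\}$, $\{w\}$, $V_2-v$, and $V_3-w$ to disjoint independent sets of sizes $n_1,\ldots,n_4$ by adding vertices of $V_1$. If we succeed, then the rest of $V_1$ forms the other classes.

We check Hall's condition. It holds for each single set by Proposition~\ref{forest-prop}(a), since each class has two heavy vertices. If a subfamily includes both parts of $V_2$, or both parts of $V_3$, then fewer than $M$ vertices of $V_1$ are unavailable to all of its members, while the total demand is at most $|V_1|-M$. So only the four pairs with one part from each class can fail. For these the following conditions suffice, again by Proposition~\ref{forest-prop}(a).
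\begin{itemize}
\item[(H1)] For $\{v\}$ and $\{w\}$: \ $|V_1\sm(N_v\cap N_w)|\ge L-2$.
\item[(H2)] For $V_2-v$ and $V_3-w$: \ $|N_v\cup N_w|\ge L$.
\item[(H3)] For $\{v\}$ and $V_3-w$: \ $|(V_1\sm N_v)\cup N_w|\ge L-1$ or $|V_1\sm N_v|\ge L-|V_3|$.
\item[(H4)] For $\{w\}$ and $V_2-v$: \ $|(V_1\sm N_w)\cup N_v|\ge L-1$ or $|V_1\sm N_w|\ge L-|V_2|$.
\end{itemize}
So we assume that one of (H1)--(H4) fails for every choice of $(v,w)$.

Fix distinct heavy vertices $x,x'\in V_2$ and $y,y'\in V_3$. Since $H[V_2\cup V_3]$ is a forest, we may assume $x'y\notin E(H)$. By Proposition~\ref{chordal-prop}, we have $|N_{x'}\cap N_y|\le1$. So $(x',y)$ satisfies (H1) and (H2). By symmetry between $V_2$ and $V_3$, assume it fails (H4). Thus
\begin{equation}
\label{y-eq}
|V_1\sm N_y|\le L-|V_2|-1,
\end{equation}
and hence $|N_y|\ge n-|V_3|-L+1\ge n_1+n_2+2\ge L$.

Next consider $(x,y)$. It satisfies (H2) and (H3) because $|N_y|\ge L$. At least $M-1$ vertices of $N_{x'}$ lie outside $N_x\cup N_y$, and $|N_x|\ge M+1$, so it satisfies (H4). Thus it fails (H1), and $Z:=N_x\cap N_y$ has size at least $|V_1|-L+3\ge n-2M-L+5>M$.

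Now consider $(x,y')$. Since $|N_y\cap N_{y'}|\le1$, we have $|V_1\sm N_{y'}|\ge L-1$ and $|Z\cup N_{y'}|\ge 2M$. So (H1), (H2), and (H4) hold. Thus (H3) fails, and $|V_1\sm N_x|\le L-|V_3|-1$. Recall that $V_1\sm N_x$ and $V_1\sm N_y$ share at least $M-1$ vertices. With~\eqref{y-eq}, this gives
\[
|Z|\ge|V_1|-(2L-|V_2|-|V_3|-2)+(M-1)=n-2L+M+1\ge 2M-1.
\]

In particular $|Z|\ge3$, so (ii) applies to $x$ and $y$. Delete the one or two sets that it gives. Each contains $x$ or $y$, so all of $Z$ remains. Let $S_2$ and $S_3$ be what remains of $V_2$ and $V_3$. If both are empty, then the remaining graph has no edges and we are done. Otherwise, for $j\in\{2,3\}$ let $A_j:=Z\sm N(S_j)$. Each vertex of $S_j$ has at most one neighbor in $Z$. So $|A_j|\ge M-|S_j|$, and
\[
|A_2\cup A_3|\ge 2M-1-\min\{|S_2|,|S_3|\}\ge L-|S_2|-|S_3|.
\]
By Hall's Theorem, $S_2$ and $S_3$ extend to disjoint independent sets of sizes $n_3$ and $n_4$, using vertices of $Z$. All vertices still uncolored lie in $V_1$, so they form the remaining classes.
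\end{proof}

\subsection{Combining the Cases}

\begin{proof}[Proof of the Main Theorem]
Conditions (i) and (ii) are necessary, and Construction~\ref{sharp-con} with $k=2$ handles $s\in\{3,4\}$. So we prove sufficiency for $s\ge5$. By Lemma~\ref{big-lem}, we may assume that $V_3$ is small. If $|V_2|>n_4+\cdots+n_s$, then $s=5$ because $|V_2|\le n/2$, and Lemma~\ref{large-lem} applies. So assume $|V_2|\le n_4+\cdots+n_s$. If $V_2$ is also small, then these assumptions are unchanged when we swap the names $V_2$ and $V_3$.

By the Exchange Lemma, we may assume that no small class has exactly one heavy vertex. By Lemma~\ref{two-lem}, after swapping names if needed, we may assume that either $|V_2|\ge M$ or $V_2$ has no heavy vertex. Since $|V_1|+|V_3|\ge n_1+n_2+n_3$, Lemma~\ref{cover-lem} covers $V_3$ by disjoint independent subsets of $V_1\cup V_3$ of sizes $n_1$ and $n_2$. Deleting them leaves a forest $F$ that contains all of $V_2$ and at least $n_3$ vertices of $V_1$.

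We check that $\alpha_v(F)\ge n_3$ for every $v$. This is clear if $v\in V_1$, or if $|V_2|\ge M$. Otherwise $v$ is not heavy, so it has at least $|F|-M-1\ge n_3+n_4-1$ nonneighbors in $F$, and at least half of these form an independent set. Since $\floor{|F|/(s-2)}=n_3$, the Tree Theorem gives an equitable $(s-2)$-coloring of $F$, which completes the coloring of $G$.
\end{proof}

\end{document}
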